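\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usetikzlibrary{automata,positioning}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Ac}{\overline{\mathcal{A}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BW}{\mathit{BW}}
\newcommand{\pts}{\mathit{pts}}
\newcommand{\rev}{\mathit{rev}}
\newcommand{\tick}{\mathit{tick}}
\newcommand{\PSPACE}{\textsc{PSpace}}

\begin{document}

\title{The Bandwidth of Normal Timed Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The bandwidth of a timed automaton is the number of bits per time unit that its words carry when time is observed with precision $\eps$. It is known to be $O(1)$, $\Theta(\log(1/\eps))$ or $\Theta(1/\eps)$, and the constant has been computed in the first and the third case. We settle the remaining case, that of \emph{normal} automata: the bandwidth is $\alpha\log(1/\eps)$ up to an error $O(\log\log(1/\eps))$, for a rational $\alpha$ computable in polynomial space. The error bound is optimal, and comparing $\alpha$ with a threshold is \PSPACE-complete. Our proof adapts an idea from the learning of Mealy machines with timers, where an event is recorded by a pointer to its cause. It also covers nondeterministic automata with silent transitions.
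\end{abstract}

\section{Introduction}

A real-time system conveys information both through the actions it performs and through the moments at which it performs them. The amount of this information limits how far a log of the system can be compressed, and how much can be transmitted by following its protocol. For timed automata~\cite{AD94}, the first quantitative measures, entropy~\cite{ABD15} and mean dimension~\cite{AD10}, counted information per event. Storage and transmission call for a measure per time unit and at finite precision. Jacobo Incl\'an et al.~\cite{JDA22} introduced such a measure, the \emph{bandwidth}, and related it to coding with bounded delay.

A major result was obtained by Asarin et al.~\cite{ADDJ23}. They show that, as the precision $\eps$ tends to $0$, a deterministic timed automaton is either \emph{meager}, with bandwidth $O(1)$, \emph{normal}, with bandwidth $\Theta(\log(1/\eps))$, or \emph{obese}, with bandwidth $\Theta(1/\eps)$. Their proof uses extensions of Puri's orbit graphs~\cite{Puri00} and factorization forests. The same authors then computed the constant for meager automata~\cite{ADDJ24} and for obese automata~\cite{ADDJ25}. To our knowledge, the normal case has remained open. This is the case of a system that acts at a bounded rate and keeps some freedom in the timing of its actions.

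One expects each real degree of freedom to contribute $\log(1/\eps)$ bits. The difficulty is that the observation time tends to infinity \emph{before} $\eps$ tends to $0$. A cycle may offer a new degree of freedom in every iteration while confining it to an ever smaller interval, so that in the long run it contributes nothing. Such convergent behaviors are well known~\cite{Puri00,BA11}. Yet the same cycle contributes in full if some other, rarely used, path restores the interval.

We take our approach from automata learning. In their algorithm for Mealy machines with timers, Bruy\`ere et al.~\cite{BGPSV24} describe a timeout by a pointer to the transition that caused it. An input and the timeouts that it triggers form a \emph{block}, whose events share one fractional part, and distinct blocks can be ``wiggled'' independently (see also~\cite{BPSV23}). They use this to let a learner recognize causes. We use it to count bits. A pointer costs a constant number of bits, so only the first observable event of a block costs $\log(1/\eps)$. Conversely, wiggling shows that these bits can really be transmitted.

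Our main contribution is the leading term of the bandwidth of every normal timed automaton. Its coefficient is an optimal cycle ratio in a finite graph, restricted to those components in which the room for wiggling can be restored. We determine the complexity of computing the coefficient and the worst possible size of the error term. We do not rely on the classification of~\cite{ADDJ23}. It follows from our argument, now also for nondeterministic automata with silent transitions.

\section{Timed Automata and Bandwidth}\label{sec:def}

We fix a finite alphabet $\Sigma$ and a silent label $\tau\notin\Sigma$. Logarithms are in base $2$. A \emph{timed word} is a sequence $w=(a_1,t_1)\cdots(a_n,t_n)$ with $a_i\in\Sigma$ and $0\le t_1\le\dots\le t_n$. Its \emph{duration} is $t_n$ (or $0$ if $n=0$), and its \emph{trace} is the set of all pairs $(a_i,t_i)$.

\begin{definition}[Timed automaton]
A \emph{timed automaton} $\A$ has finitely many locations, one of them initial and some of them accepting, a set $X$ of $k$ clocks, and finitely many transitions. A transition has a source, a target, a label in $\Sigma\cup\{\tau\}$, a set of clocks to reset, and a guard. A guard is a conjunction of constraints $x\bowtie e$ with $x\in X$, ${\bowtie}\in\{<,\le,=,\ge,>\}$ and $e\in\mathbb{N}$ written in binary. We write $K$ for the largest constant.
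\end{definition}

A \emph{run} is a path from the initial location, together with nondecreasing timestamps that satisfy the guards. The value of a clock is the time since its last reset, or since time $0$. The language $L(\A)$ consists of the timed words obtained from runs ending in an accepting location by erasing the silent transitions. We assume $L(\A)\neq\emptyset$.

\subsection{Bandwidth}

Following~\cite{ABD18}, the pseudo-distance $d(w,v)$ is the least $\delta$ such that every event of either word is within time $\delta$ of an event with the same letter in the other word. It is $\infty$ if there is no such $\delta$. It depends only on the two traces.

\begin{definition}[Bandwidth~\cite{JDA22,ADDJ23}]
Let $C_\eps(T)$ be the largest size of a set of words of $L(\A)$ that have duration at most $T$ and pairwise distance greater than $\eps$. The \emph{bandwidth} of $\A$ is
\[
  \BW_\eps(\A)=\limsup_{T\to\infty}\frac{\log C_\eps(T)}{T}.
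\]
\end{definition}

The variant defined with $\eps$-nets lies between $\BW_{2\eps}$ and $\BW_\eps$~\cite{KT59}, so all our estimates hold for it too.

\begin{figure}[t]
\centering
\begin{tikzpicture}[->,>=stealth,auto,initial text={},
  every state/.style={minimum size=16pt}]
  \node[state,initial,accepting] (a) {};
  \node[state,right=2.6cm of a] (b) {};
  \node[state,initial,accepting,right=2.4cm of b] (c) {};
  \path (a) edge[bend left=20] node {$\tau,\ z=1,\ z:=0$} (b)
        (b) edge[bend left=20] node {$a,\ z\le 1$} (a)
        (c) edge[loop right] node {$a,\ x\ge 1,\ x:=0$} (c);
\end{tikzpicture}
\caption{The automata $\A_1$ (left) and $\A_2$ (right).}\label{fig:ex}
\end{figure}

\begin{example}\label{ex:three}
Consider Fig.~\ref{fig:ex}. In $\A_1$, the $i$-th letter is read at any time in $[i,i+1]$. In $\A_2$, consecutive letters are at least one time unit apart. Their product $\A_3$ reads its $i$-th letter at time $i+f_i$, where $0\le f_1\le f_2\le\dots\le1$.

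All three automata offer one degree of freedom per time unit. At a fixed precision, however, the number of nondecreasing sequences $f_1,\dots,f_T$ is polynomial in $T$, so $\A_3$ has bandwidth $0$. We will see that $\A_1$ and $\A_2$ both have bandwidth asymptotic to $\log(1/\eps)$.
\end{example}

\subsection{Discrete Time}

An observer with finite precision cannot tell a strict guard from a non-strict one, so we first relax the guards. We must take care not to create new paths in doing so. By~\cite{AD94}, the sequences of transitions that underlie accepting runs of $\A$ form the language of a finite automaton, the \emph{region automaton}. Its states have descriptions of polynomial size, and its edges can be tested in polynomial space.

The \emph{closure} $\Ac$ is the timed automaton with clocks $X$ whose underlying graph is the region automaton. Each edge carries the label and the resets of the transition it reads, and its guard with all strict inequalities made non-strict. If $\A$ has no strict guard, then $L(\Ac)=L(\A)$.

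For an integer $m\ge1$, the \emph{$m$-grid} is the set of multiples of $1/m$. Let $N(m,T)$ be the number of traces of words in $L(\Ac)$ that have duration at most $T$ and all timestamps on the $m$-grid. Put
\[
  b(m)=\limsup_{T\to\infty}\frac{\log N(m,T)}{T}.
\]
The next lemma rests on digitization~\cite{HMP92}. See Appendix~\ref{app:grid} for a proof.

\begin{lemma}\label{lem:grid}
Rounding all timestamps down to the $m$-grid turns an accepting run of $\Ac$ into an accepting run of $\Ac$. Moreover, for $0<\eps<1$ and $m=\lceil1/\eps\rceil$,
\[
  b(m-1)\le\BW_\eps(\A)\le b(m).
\]
\end{lemma}

\subsection{Symbolic Semantics}

We split a time $t$ into its \emph{round} $\lfloor t\rfloor$ and its \emph{phase} $t-\lfloor t\rfloor$. A clock then behaves like a register that stores the phase of its last reset, as in~\cite{FHL16}. We also record which of the stored phases the observer already knows.

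\begin{definition}[Configurations and sweeps]
A \emph{configuration} is a tuple $c=(q,h,f,p,S)$ where:
\begin{itemize}
\item $q$ is a location of $\Ac$, and $p\in[0,1)$ is the current phase,
\item $f(x)\in[0,1)$ is the phase of the last reset of clock $x$,
\item $h(x)\in\{0,\dots,K+1\}$ is the number of rounds started since that reset, capped at $K+1$, and
\item $S$ is a subset of the \emph{points} $\pts(c)=\{0,p\}\cup f(X)$, with $0\in S$.
\end{itemize}
There are three kinds of \emph{steps}.
\begin{description}
\item[delay] The phase $p$ is replaced by some $p'$ with $p<p'<1$.
\item[tick] The phase becomes $0$, and each $h(x)$ becomes $\min(h(x)+1,K+1)$.
\item[transition] A transition of $\Ac$ from $q$ is taken, provided that its guard holds for the values $h(x)+p-f(x)$. Each clock $x$ that it resets gets $f(x)=p$ and $h(x)=0$. If its label is in $\Sigma$, then $p$ is added to $S$. If moreover $p$ was not in $S$, the step is a \emph{revelation} of $p$.
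\end{description}
After each step, the values that are no longer points are removed from $S$. A \emph{sweep} is a finite sequence of consecutive steps. A \emph{loop} is a sweep, possibly empty, that ends in the configuration where it starts.
\end{definition}

We write $\tick(\rho)$ and $\rev(\rho)$ for the numbers of ticks and revelations in a sweep $\rho$. The initial configuration has the initial location, $h=f=0$, $p=0$ and $S=\{0\}$. A sweep from it to an accepting location describes an accepting run of $\Ac$, in which a transition taken at phase $p$ after $n$ ticks has timestamp $n+p$. Conversely, every accepting run is described by such a sweep, in which each point is $0$ or the phase of a timestamp. The cap on $h$ is harmless because $K+1+p-f(x)>K$. A configuration is \emph{useful} if it lies on such a sweep.

\begin{example}
Let $\A_2$ read $(a,1.2)(a,2.2)(a,3.7)$. The first letter reveals the phase $0.2$. The second is read at a point that belongs to $S$, so it can be described by a pointer to the first. The third reveals $0.7$, after which $0.2$ is no longer a point.
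\end{example}

A \emph{stretch} is an increasing bijection of $[0,1)$. Stretches act on configurations through $f$, $p$ and $S$. Since $|p-f(x)|<1$, a guard depends only on $h$ and on the order of the points. Hence stretches preserve steps, their kinds, revelations and usefulness. Any order-preserving map between finite subsets of $[0,1)$ that sends $0$ to $0$ extends to a stretch.

\begin{definition}[Block]
A \emph{block} of a sweep $c_0\to\dots\to c_n$ is a value $v$ together with a maximal interval of indices $i$ such that $v\in\pts(c_i)$. Two distinct blocks are \emph{adjacent} if, for some $i$, each of them occurs in $c_i$ or in $c_{i+1}$.
\end{definition}

By maximality, adjacent blocks have different values. Each revelation belongs to the block of the current phase, and a block contains at most one revelation. The following lemma is our counterpart of the wiggling of blocks in~\cite{BPSV23,BGPSV24}.

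\begin{lemma}\label{lem:wiggle}
Give each block of a sweep a new value in $[0,1)$, such that the block of $0$ keeps its value and adjacent blocks keep their strict order. The result is a sweep with the same ticks, transitions and revelations.
\end{lemma}
\begin{proof}
On $\pts(c_i)\cup\pts(c_{i+1})$, the change of values is a well-defined order-preserving map that fixes $0$. So each new step is the image of the old one under a stretch.\qed
\end{proof}

\section{Computing the Bandwidth}\label{sec:main}

We associate with $\A$ a number $\alpha(\A)\in\mathbb{Q}_{\ge0}\cup\{\infty\}$, which measures how many revelations per tick the automaton can sustain. Two things must be shown: \emph{(i)} revelations are the only expensive part of a run, and \emph{(ii)} the optimal rate of revelations can be kept up with enough room to wiggle each of them. We state the result first, and explain the ingredients afterwards. The proofs are in Appendix~\ref{app:main}. The constants in asymptotic notation depend on $\A$ only.

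\begin{theorem}\label{thm:main}
Let $\A$ be a timed automaton, let $\alpha=\alpha(\A)$, and let $\eps\to0$. If $\alpha<\infty$, then
\[
  \alpha\log\frac1\eps-\alpha\log\log\frac1\eps-O(1)
  \;\le\;\BW_\eps(\A)\;\le\;\alpha\log\frac1\eps+O(1).
\]
If $\alpha=\infty$, then $\BW_\eps(\A)=\Theta(1/\eps)$.
\end{theorem}

Thus $\A$ is meager if $\alpha=0$, normal if $0<\alpha<\infty$, and obese if $\alpha=\infty$. In every case, $\BW_\eps(\A)/\log(1/\eps)$ converges to $\alpha$.

\subsection{The marked graph}

Along a loop, some points are kept throughout, while the others are dropped and later created again. We make the first kind explicit.

\begin{definition}[Marked graph]\label{def:graph}
A \emph{marked configuration} is a pair $(c,M)$ with $c$ useful and $0\in M\subseteq\pts(c)$. A \emph{marked step} $(c,M)\to(c',M)$ is a step $c\to c'$ between marked configurations with the same set $M$. The nodes and edges of the finite graph $\G$ are the marked configurations and the marked steps, taken up to stretches.

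We call $(c,M)$, and its node, an \emph{anchor} if there is a loop at $c$ such that $M$ is exactly the set of values that are points of all its configurations. A strongly connected component of $\G$ is \emph{renewable} if it contains an anchor.
\end{definition}

Being an anchor is invariant under stretches. The functions $\tick$ and $\rev$ are well defined on paths of $\G$. A path of $\G$ can be followed by marked steps from any marked configuration in its first node, by stretching one representative of each edge in turn.

\begin{definition}[The coefficient]
We let $\alpha(\A)$ be the maximum of $\rev(\gamma)/\tick(\gamma)$ over the simple cycles $\gamma$ that lie in a renewable component of $\G$ and have $\rev(\gamma)>0$. The ratio is $\infty$ if $\tick(\gamma)=0$, and $\alpha(\A)=0$ if there is no such cycle.
\end{definition}

Optimal cycle ratios also give the mean dimension~\cite{AD10} and the optimal long-run cost of a priced timed automaton~\cite{BBL08}. Here the restriction to renewable components is essential.

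\begin{example}\label{ex:anchor}
In $\A_2$, for $0<v<1$, let $c_v$ be the configuration with $p=0$, $h(x)=1$, $f(x)=v$ and $S=\{0,v\}$. All pairs $(c_v,\{0\})$ form one node of $\G$. From $c_v$ we may delay to a phase $v'>v$, read $a$ and tick, which leads to $c_{v'}$. This is a cycle of $\G$ with one revelation and one tick. No loop follows it, because the phase increases.

We may also let a round pass without a letter, and then read $a$ at phase $v/2$. This leads to $c_{v/2}$, from which we can return to $c_v$. Only $0$ is a point throughout this loop. Hence the node is an anchor, and $\alpha(\A_2)\ge1$. In $\A_3$ no round can be skipped, and the phase can never be lowered again.
\end{example}

\subsection{Encoding a run}

A loop marks its own persistent points, and thereby lies in a renewable component.

\begin{lemma}\label{lem:loops}
If $\alpha=\alpha(\A)$ is finite, then $\rev(\lambda)\le\alpha\cdot\tick(\lambda)$ for every loop $\lambda$ at a useful configuration.
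\end{lemma}

On a fixed grid there are finitely many configurations, so a long sweep consists almost entirely of loops. This is how the order of the two limits enters the proof, and it disposes of all convergent behaviors at once. We then write down the phase of each revelation and describe every other letter by a pointer.

\begin{lemma}\label{lem:upper}
If $\alpha=\alpha(\A)$ is finite, then for all $m\ge1$,
\[
  b(m)\le\alpha\log m+(|\Sigma|+2)(k+1+\alpha).
\]
\end{lemma}

\subsection{Wiggling a loop}

For the converse, we spread the values of a loop evenly over $[0,1)$, repeat the loop, and wiggle each revealed block within its own slot.

\begin{lemma}\label{lem:lower}
Let $\lambda$ be a loop at a useful configuration, with $\rev(\lambda)>0$ and with at most $P$ distinct values among its points. Then $\tick(\lambda)>0$, and for all $m\ge P$,
\[
  b(m)\ge\frac{\rev(\lambda)}{\tick(\lambda)}\log\left\lfloor\frac mP\right\rfloor.
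\]
\end{lemma}

An optimal cycle of $\G$ need not be followed by any loop, as Example~\ref{ex:anchor} shows. We therefore iterate it $n$ times and then move the points back. The next lemma says that the cost of moving them back does not depend on $n$. It plays the role that forgetful cycles play in~\cite{BA11}, but relative to the marked points.

\begin{lemma}\label{lem:return}
For each anchor $(c,M)$ there is a number $\ell$ with the following property. If $(c',M)$ belongs to the same node as $(c,M)$, then some sweep of at most $\ell$ steps leads from $c'$ to $c$.
\end{lemma}

The resulting loop has $O(n)$ values. Each revelation thus loses about $\log n$ bits, while the return takes a fraction $O(1/n)$ of the time. Choosing $n$ close to $\log(1/\eps)$ gives the lower bound of Theorem~\ref{thm:main}.

\section{Complexity and Tightness}

The graph $\G$ has exponential size, but it can be explored on the fly. See Appendix~\ref{app:complexity} for a proof of the next theorem.

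\begin{theorem}\label{thm:complexity}
The value $\alpha(\A)$ can be computed in polynomial space. Given $\A$ and a rational $r>0$, deciding whether $\alpha(\A)\ge r$ is \PSPACE-complete. Hardness holds already for deterministic automata without silent transitions that are known to be normal.
\end{theorem}

Neither bound of Theorem~\ref{thm:main} can be improved by more than an additive constant, as the automata of Fig.~\ref{fig:ex} show (see Appendix~\ref{app:tight}).

\begin{theorem}\label{thm:tight}
We have $\alpha(\A_1)=\alpha(\A_2)=1$, and
\[
  \BW_\eps(\A_1)=\log\frac1\eps+O(1),\qquad
  \BW_\eps(\A_2)=\log\frac1\eps-\log\log\frac1\eps+O(1).
\]
\end{theorem}

\section{Future work}

Theorem~\ref{thm:main} determines the leading term and the exact range of the error, but not the second term for each individual automaton. By Lemma~\ref{lem:lower}, the error is bounded whenever some loop attains the ratio $\alpha$. It would be interesting to know which orders of growth occur otherwise, and whether the bandwidth of a normal automaton can be computed up to an additive constant. Another question is whether the constants of~\cite{ADDJ24,ADDJ25} for the other two classes remain computable in the presence of nondeterminism and silent transitions.

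\appendix

\section{Proof of Lemma~\ref{lem:grid}}\label{app:grid}

Along a fixed path of $\Ac$, every constraint on the timestamps has the form $t-s\le e$ with $e\in\mathbb{Z}$, where $s$ and $t$ are timestamps or $0$. Such a constraint implies $\lfloor mt\rfloor-\lfloor ms\rfloor\le me$. This proves the first claim.

\paragraph{Upper bound.}
We have $L(\A)\subseteq L(\Ac)$. By the first claim, a word of $L(\A)$ of duration at most $T$ rounds to a word whose trace is counted by $N(m,T)$. Two words with the same rounded trace are at distance less than $1/m\le\eps$. Hence $C_\eps(T)\le N(m,T)$.

\paragraph{Lower bound.}
Consider an accepting run of $\Ac$ with vector of timestamps $\mathbf{t}$. By the definition of $\Ac$, its sequence of transitions underlies an accepting run of $\A$, say with timestamps $\mathbf{s}$. The vector $\mathbf{s}$ satisfies the original linear inequalities, and $\mathbf{t}$ satisfies their non-strict versions. So $(1-\eta)\mathbf{t}+\eta\mathbf{s}$ satisfies the original inequalities for all $0<\eta\le1$. Every word of $L(\Ac)$ is therefore approximated arbitrarily well by words of $L(\A)$ with the same letters.

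Choose one word for each trace counted by $N(m-1,T)$. These words are pairwise at distance at least $1/(m-1)$, which is greater than $\eps$. Sufficiently good approximations in $L(\A)$ are still more than $\eps$ apart, and have duration at most $T+1$. Hence $N(m-1,T)\le C_\eps(T+1)$. Taking logarithms, dividing by $T$ and passing to the upper limit gives both inequalities.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We prove the four lemmas of Section~\ref{sec:main} in order, and then combine them.

\subsection{Proof of Lemma~\ref{lem:loops}}

Let $\lambda$ be a loop at a useful configuration $c$. All its configurations are useful. Let $M$ be the set of values that are points of all of them. Then $(c,M)$ is an anchor, and $\lambda$ induces a closed path of $\G$ through its node. This path decomposes into simple cycles, all of which lie in the component of that anchor. Each such cycle $\gamma$ satisfies $\rev(\gamma)\le\alpha\cdot\tick(\gamma)$, trivially if $\rev(\gamma)=0$ and by the definition of $\alpha$ otherwise. Summing over the cycles gives the lemma.\qed

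\subsection{Proof of Lemma~\ref{lem:upper}}

Fix $m$, and let $Z$ be the number of configurations with all points on the $m$-grid. It is finite and does not depend on $T$. Let $w$ be a word whose trace is counted by $N(m,T)$. By Lemma~\ref{lem:grid}, $w$ has an accepting run in which the silent transitions are on the grid as well. Let $\rho$ be the sweep of this run up to its last visible transition. It has $n\le T$ ticks, and its configurations are useful and on the grid.

\paragraph{Counting revelations.}
As long as some configuration occurs twice, cut out the loop between the two occurrences. Lemma~\ref{lem:loops} applies to each loop that is removed, and fewer than $Z$ steps remain at the end. Therefore
\[
  \rev(\rho)\le r:=\alpha T+Z.
\]

\paragraph{The encoding.}
For $0\le i\le n$, let $S_i$ be the set $S$ at the start of round $i$, and let $R_i$ be the set of phases revealed during round $i$. We have $S_0=\{0\}$. Also $|S_i|\le k+1$, because $p=0$ at the start of a round. A value enters $S$ only through a revelation. Hence every letter of round $i$ is read at a phase in $S_i\cup R_i$, and $S_{i+1}\subseteq S_i\cup R_i$. We record the following.
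\begin{enumerate}
\item The numbers $|R_0|,\dots,|R_n|$, in unary with separators. This is a binary string of length at most $r+T+1$, so there are at most $2^{r+T+2}$ possibilities.
\item The elements of $R_0,\dots,R_n$. Given the first item, there are at most $m^r$ possibilities.
\item For each $i$, and each $v\in S_i\cup R_i$ in increasing order, the set of letters read at time $i+v$ and one bit telling whether $v\in S_{i+1}$ (any bit if $i=n$). This takes at most $(|\Sigma|+1)\bigl((k+1)(T+1)+r\bigr)$ bits.
\end{enumerate}
From these data we recover, round by round, the set $S_i$, the number of bits of the third item that concern round $i$, and the events of that round. So the data determine the trace of $w$, and
\[
  \log N(m,T)\le(r+T+2)+r\log m+(|\Sigma|+1)\bigl((k+1)(T+1)+r\bigr).
\]
Dividing by $T$ and letting $T\to\infty$ yields
\[
  b(m)\le\alpha\log m+(\alpha+1)+(|\Sigma|+1)(k+1+\alpha),
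\]
which implies the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:lower}}

Write $F=\rev(\lambda)$ and $D=\tick(\lambda)$. A loop without ticks has no delays either, since delays increase $p$. In such a loop $p$ is constant and can never leave $S$, so it cannot enter $S$ either. As $F>0$, we get $D>0$.

Let $s=\lfloor m/P\rfloor$. After a stretch, we may assume that all points of $\lambda$ belong to
\[
  V=\{0,\ s/m,\ 2s/m,\ \dots,\ (P-1)s/m\}.
\]
Let $c$ be the first configuration of the stretched loop. Since $c$ is useful, we can fix a sweep $\rho$ from the initial configuration to $c$ and a sweep $\rho'$ from $c$ to an accepting location. We consider the sweep $\rho\,\lambda^n\rho'$.

\paragraph{Producing words.}
Call a block of $\lambda^n$ \emph{free} if it contains a revelation and occurs in neither the first nor the last configuration of $\lambda^n$. A configuration has at most $k+2$ points, so there are at least $nF-2(k+2)$ free blocks. For each free block, independently, choose $i\in\{0,\dots,s-1\}$ and add $i/m$ to its value.

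The new values are below $1$. Adjacent blocks had different values in $V$, so they keep their order. By Lemma~\ref{lem:wiggle} we obtain a sweep, which still starts and ends in $c$. Together with $\rho$ and $\rho'$, it describes an accepting run. We round this run down to the $m$-grid, using Lemma~\ref{lem:grid}. This leaves the timestamps of the middle part unchanged. The resulting word has duration at most $nD+T_0$, where $T_0$ does not depend on $n$ or on the choices.

\paragraph{Distinguishing them.}
For $j\in\mathbb{N}$ and $v\in V$, call $[\,j+v,\ j+v+s/m)$ the \emph{slot} of the instant $j+v$. Slots are pairwise disjoint. Every transition of the middle part stays in the slot of its original timestamp.

Consider a free block whose revelation originally takes place at time $j+v$. The configurations of $\rho\,\lambda^n\rho'$ at that instant are consecutive, and all of them have $v$ as a point. As the block is free, the instant lies strictly between the start and the end of $\lambda^n$, and all transitions taken at it are shifted by the same amount $i/m$. The start and the end of $\lambda^n$ are left endpoints of slots and lie on the grid. So, even after rounding, the transitions of $\rho$ come before the slot of $j+v$ and those of $\rho'$ come after it.

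The slot therefore contains exactly one timestamp of the word, namely $j+v+i/m$. Thus the trace determines all choices, and
\[
  N(m,\,nD+T_0)\ge s^{\,nF-2(k+2)}.
\]
Letting $n\to\infty$ gives $b(m)\ge(F/D)\log s$.\qed

\subsection{Proof of Lemma~\ref{lem:return}}

Let $\lambda$ be a loop witnessing that $(c,M)$ is an anchor, and let $|\lambda|$ be its number of steps.

\paragraph{Moving one point.}
Let $v\in\pts(c)\setminus M$, and let $v'\neq v$ lie strictly between the two neighbors of $v$ in $\pts(c)\cup\{1\}$. Write $c[v\mapsto v']$ for $c$ with $v$ replaced by $v'$. We claim that a sweep of $|\lambda|$ steps leads from $c$ to $c[v\mapsto v']$.

Since $v\notin M$, some configuration of $\lambda$ does not have $v$ as a point. So the block of $v$ in the last configuration does not occur in the first one. Move this block slightly towards $v'$, to a value $v''$, without reaching any other value of $\lambda$. By Lemma~\ref{lem:wiggle}, this gives a sweep from $c$ to $c[v\mapsto v'']$. The values $v'$ and $v''$ lie between the same two consecutive elements of $\pts(c)\cup\{1\}$. Hence some stretch fixes all points of $c$ and sends $v''$ to $v'$. Applying it to the sweep proves the claim. By stretching $\lambda$, the claim holds for every marked configuration in the node of $(c,M)$.

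\paragraph{Moving all points.}
Let $u_1<\dots<u_e$ be the points of $c'$, and let $v_1<\dots<v_e$ be those of $c$, where $e\le k+2$. A stretch that maps $(c',M)$ to $(c,M)$ fixes the finite set $M$ pointwise. So $u_i=v_i$ whenever one of the two is in $M$.

Starting from $c'$, for $i=1,\dots,e$, lower the $i$-th point to $\min(u_i,v_i)$. Then, for $i=e,\dots,1$, raise the $i$-th point to $v_i$. Each nontrivial move concerns an unmarked point and keeps it strictly between its current neighbors. It therefore stays within the node, and the claim realizes it in $|\lambda|$ steps. The final configuration is $c$, so we can take $\ell=2(k+2)|\lambda|$.\qed

\subsection{Proof of the theorem}

By Lemma~\ref{lem:grid}, it suffices to prove the stated estimates for $b(m)$, with $m$ in place of $1/\eps$.

For finite $\alpha$, the upper bound is Lemma~\ref{lem:upper}. In all cases $b(m)\le|\Sigma|\,m$, because a trace assigns a subset of $\Sigma$ to each point of the grid. If $\alpha=0$, the lower bound is trivial.

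Suppose that $\alpha>0$. Choose a simple cycle $\gamma$ that attains $\alpha$, and write $F=\rev(\gamma)\ge1$ and $D=\tick(\gamma)$. Let $(c,M)$ be an anchor in its component. Fix a path of $\G$ from this anchor to $\gamma$, and a path back. For $n\ge1$, start in $(c,M)$, follow the first path, go $n$ times around $\gamma$, and follow the second path. We arrive at some $(c',M)$ in the node of $(c,M)$, and we return to $c$ by Lemma~\ref{lem:return}.

This gives a loop at the useful configuration $c$. Each step introduces at most one new value. So there is an integer $C\ge1$, independent of $n$, such that the loop has at least $nF$ revelations, at most $nD+C$ ticks, and at most $Cn$ distinct values. By Lemma~\ref{lem:lower},
\begin{equation}\label{eq:tradeoff}
  b(m)\ge\frac{nF}{nD+C}\,\log\left\lfloor\frac{m}{Cn}\right\rfloor
  \qquad\text{whenever } m\ge Cn.
\end{equation}

If $\alpha<\infty$, then $D\ge1$ and $\alpha=F/D$, so the first factor in~\eqref{eq:tradeoff} is at least $\alpha(1-C/n)$. For large $m$, we take $n=\lceil\log m\rceil$ and obtain
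\begin{align*}
  b(m)&\ge\alpha\Bigl(1-\frac{C}{\log m}\Bigr)\bigl(\log m-\log\log m-O(1)\bigr)\\
      &\ge\alpha\log m-\alpha\log\log m-O(1).
\end{align*}

If $\alpha=\infty$, then $D=0$. We take $n=\lfloor m/(2C)\rfloor$, so that the logarithm in~\eqref{eq:tradeoff} is at least $1$. Then $b(m)\ge n/C=\Omega(m)$.\qed

\section{Proof of Theorem~\ref{thm:complexity}}\label{app:complexity}

\paragraph{Upper bound.}
A node of $\G$ is given by a location of $\Ac$, the function $h$, the relative order of $0$, $p$ and the values $f(x)$, and the sets $S$ and $M$. This takes polynomially many bits, and steps between such descriptions can be tested in polynomial space. We use nondeterminism freely below, by Savitch's theorem.

Stretches fix the initial configuration. So a configuration is useful if and only if, in the graph of configurations up to stretches, its class is reachable from the initial class and can reach an accepting location. Hence nodes, edges and components of $\G$ can be recognized in polynomial space.

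To test whether $(c,M)$ is an anchor, we guess a sweep from $c$ step by step. We store the pair formed by $c$ and the current configuration, up to a common stretch. We also store the set of points of $c$ that have been points all along. We accept when the current configuration equals $c$ and this set equals $M$.

Let $g$ be an exponential upper bound on the number of nodes. For $r>0$, we have $\alpha(\A)\ge r$ if and only if some renewable component contains a closed path $\gamma$ of length at most $g$ with $\rev(\gamma)>0$ and $\rev(\gamma)\ge r\cdot\tick(\gamma)$. For the ``if'' direction, note that one of the simple cycles into which $\gamma$ decomposes has the same two properties. Such a path can be guessed using binary counters, so the threshold problem is in \PSPACE.

Finally, $\alpha(\A)$ is $0$, $\infty$, or a fraction with numerator and denominator at most $g$. It is $\infty$ if and only if it is at least $g+1$. Trying all candidates computes it in polynomial space.

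\paragraph{Lower bound.}
We reduce from acceptance by a deterministic Turing machine on a binary tape of $n$ cells, with $n$ in unary. The simulation follows the usual pattern~\cite{AD94}, and uses clocks $z,x_1,\dots,x_n$. The state and head position of the machine are kept in the location.

A machine step consists of a transition with guard $z=1$ that resets $z$, followed by $n$ transitions with guard $z=0$. The $i$-th of these reads cell $i$ as $0$ if $x_i\le1$ and as $1$ if $x_i\ge2$. It resets $x_i$ exactly when the cell must hold $0$ after the step. An extra first step writes the input. All these transitions carry the same letter, and they occur at integer times only.

For $j\in\{1,2\}$, let $H_j$ be a cycle of accepting locations that reads $j$ letters $a$ under the guard $z\le1$, and then a letter $a'$ under the guard $z=1$, resetting $z$. On the $m$-grid, $H_j$ offers $\Theta(m^j)$ distinguishable choices per time unit. We enter $H_1$ from the initial location, and $H_2$ when the machine accepts. Both entering transitions carry a new letter, have guard $z=1$, and reset $z$. No other location is accepting.

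The resulting automaton is deterministic, has polynomial size, and has neither silent transitions nor strict guards. If the machine accepts, then $b(m)=2\log m+O(1)$. Otherwise $b(m)=\log m+O(1)$. By Lemma~\ref{lem:grid} and Theorem~\ref{thm:main}, the automaton is normal in both cases, and $\alpha\ge2$ if and only if the machine accepts.\qed

\section{Proof of Theorem~\ref{thm:tight}}\label{app:tight}

Neither automaton has a strict guard, so we may count its own grid words and apply Lemma~\ref{lem:grid}.

For $\A_1$ and an integer $T\ge1$, we have $m^{T-1}\le N(m,T)\le(T+1)(m+1)^T$. Hence $b(m)=\log m+O(1)$, and $\alpha(\A_1)=1$ by Theorem~\ref{thm:main}.

For $\A_2$, we use Shannon's method for symbols of unequal durations~\cite{Shannon48}. A grid word is a sequence of delays of the form $1+j/m$ with $j\in\mathbb{N}$. For $\theta>0$, let
\[
  \sigma=\sum_{j\ge0}e^{-\theta(1+j/m)}=\frac{e^{-\theta}}{1-e^{-\theta/m}}.
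\]
The number of sequences of $n$ delays with sum at most $T$ is at most $e^{\theta T}\sigma^n$, and it is $0$ if $n>T$. Take $\theta=\ln m-\ln\ln m+2$. For large $m$ we have $\frac12\ln m\le\theta\le m$, and therefore
\[
  1-e^{-\theta/m}\ge\frac{\theta}{2m}\ge\frac{\ln m}{4m}\ge\frac{\ln m}{e^2m}=e^{-\theta}.
\]
Thus $\sigma\le1$ and $N(m,T)\le(T+1)e^{\theta T}$. This gives
\[
  b(m)\le\log m-\log\log m+O(1).
\]
In particular $\alpha(\A_2)\le1$, by Theorem~\ref{thm:main}. Example~\ref{ex:anchor} shows that $\alpha(\A_2)\ge1$, so Theorem~\ref{thm:main} provides the matching lower bound.\qed

\end{document}
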